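# Injective labeled oriented trees: local indicability, coherence, and the failure of diagrammatic reducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harlander and Rosebrock proved that the 2-complex of a compressed injective labeled oriented tree is vertex aspherical. We prove that it also has non-positive immersions, and that its fundamental group is locally indicable and coherent. All four conclusions extend to a larger class of labeled graphs, with arbitrary non-zero exponents in the relations. We also construct a reduced injective labeled oriented tree that is not diagrammatically reducible. This answers two questions of Harlander and Rosebrock. The main tool is a Cohen–Lyndon theorem for cycle-free Adian presentations over left-ordered groups.

## 1. Introduction

### Definitions

A *labeled oriented graph* (LOG) $\Gamma=(V,E,s,t,\lambda)$ is a finite non-empty oriented graph, with source and target maps $s,t$, together with a labeling $\lambda\colon E\to V$. It is a *LOT* if the graph is a tree. We write $K(\Gamma)$ and $G(\Gamma)$ for the 2-complex and the group of the presentation
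$$\langle\, V\mid s(e)\lambda(e)=\lambda(e)t(e),\ e\in E\,\rangle .$$
The LOG is *injective* if $\lambda$ is injective, *compressed* if $\lambda(e)\notin\{s(e),t(e)\}$ for all $e$, and *boundary reduced* if every vertex of valence one is a label. An injective LOT is *reduced* if it is compressed and boundary reduced. A *sub-LOT* is a subtree containing the labels of its edges.

A *spherical diagram* over a 2-complex $X$ is a combinatorial map from a cellulated 2-sphere to $X$. The link of each vertex of the sphere maps to a closed edge path in a vertex link of $X$. The edges of that link are the corners of 2-cells. We use three properties of $X$.

* $X$ is *vertex aspherical* (VA) if, in every spherical diagram, one of these paths traverses some corner in both directions.
* $X$ is *diagrammatically reducible* (DR) if every spherical diagram has a *folding edge*, that is, an edge whose two sides map to the same side of the same 2-cell.
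* $X$ has *non-positive immersions* (NPI) if every finite connected 2-complex $Y$ with a combinatorial immersion $Y\to X$ is contractible or has $\chi(Y)\le 0$.

DR implies VA, and VA implies asphericity. A group is *locally indicable* if every non-trivial finitely generated subgroup maps onto $\mathbb Z$. It is *coherent* if every finitely generated subgroup is finitely presented.

### Previous results

Whether all LOT complexes are aspherical is a central case of Whitehead's asphericity question. For injective LOTs the following was known.

* If $\Gamma$ is reduced and all its sub-LOTs are boundary reduced, then $K(\Gamma)$ satisfies the coloring test and is DR (Huck–Rosebrock [HuR]; see also [HR22]). By Wise [W04] it then has NPI, and $G(\Gamma)$ is locally indicable.
* Every injective LOT complex is aspherical [HR17]. If the LOT is compressed, the complex is VA. This is the main theorem of [HR19].
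* In [HR25], Harlander and Rosebrock ask whether all injective LOT groups are locally indicable. They prove this under the assumption that all reduced injective LOT complexes satisfy a strengthening DR(2) of DR. They record as open whether VA can be improved to DR or DR(2).

Local indicability is also known for LOTs satisfying other combinatorial restrictions, by Howie [Ho] and Barreto–Minian [BM].

### New results

Call a presentation complex *good* if it is VA, has NPI, and has locally indicable and coherent fundamental group.

**Theorem A.** *If $\Gamma$ is a compressed injective LOT, then $K(\Gamma)$ is good. The group of every injective LOT is locally indicable and coherent.*

To my knowledge, coherence is new even for the LOTs treated by Huck and Rosebrock.

Theorem A is a special case of a result about graphs. For $S\subseteq V$, let $E(S)$ be the set of edges whose source, target and label all lie in $S$. Call $\Gamma$ *sparse* if $|E(S)|<|S|$ for every non-empty $S\subseteq V$. Every LOT is sparse.

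**Theorem B.** *Let $\Gamma$ be a compressed injective LOG. If $\Gamma$ is sparse, then for all non-zero integers $k_e,m_e,n_e$ the complex of*
$$\langle\, V\mid s(e)^{m_e}\lambda(e)^{k_e}=\lambda(e)^{k_e}t(e)^{n_e},\ e\in E\,\rangle$$
*is good. Conversely, if $K(\Gamma)$ has NPI, then $\Gamma$ is sparse.*

Theorem 5.1 goes further: the generators may be replaced by arbitrary good complexes. This also covers many non-injective LOTs (Corollary 5.2), although it does not settle the asphericity of all LOTs.

The second question of [HR25] has a negative answer. In particular, the assumption under which local indicability was derived there is false.

**Theorem C.** *There is a reduced injective LOT with 11 vertices whose complex is not DR.*

As a by-product, groups with finite cycle-free Adian presentations are coherent (Corollary 4.2).

## 2. Conventions and quoted results

A *presentation complex* is a finite combinatorial 2-complex with one vertex and non-empty cyclically reduced attaching words. Besides standard facts such as the Kurosh subgroup theorem, we use four results.

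**(Q1)** The fundamental group of a presentation complex with NPI is locally indicable (Wise [W22]; see [JL, Theorem 2.6]).

**(Q2)** A locally indicable group admits a left-invariant total order (Burns–Hale [BH]).

**(Q3)** If a presentation complex has NPI, then every finitely generated subgroup of its fundamental group is of type $\mathrm{FP}_2(\mathbb Z)$ (Jaikin-Zapirain–Linton [JL, Theorem 1.2]).

**(Q4)** Let $\rho$ be a vertex of a finite directed multigraph. Suppose every non-empty set of vertices not containing $\rho$ is entered by at least two arcs. Then there are two arc-disjoint spanning trees directed away from $\rho$ (Edmonds [Ed]).

## 3. Adian systems over ordered groups

Let $V$ be a finite set. For each $v\in V$ let $G_v$ be a countable group with a left-invariant total order, and put $F=\ast_{v\in V}G_v$.

A *letter of type $v$* is a non-trivial element of $G_v$. A *positive word* is a non-empty sequence of letters, each greater than $1$. It is *alternating* if consecutive letters have different types.

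Let $(p_j,q_j)_{j\in J}$ be a finite family of pairs of alternating positive words. Define graphs $L^+$ and $L^-$, both with vertex set $V$ and edge set $J$. In $L^+$ the edge $j$ joins the types of the first letters of $p_j$ and $q_j$. In $L^-$ it joins the types of their last letters.

The family is a *cycle-free system* if $L^+$ and $L^-$ are forests. In particular, loops and multiple edges are excluded. Put
$$r_j=p_jq_j^{-1},\qquad R=\langle\!\langle r_j: j\in J\rangle\!\rangle_F,\qquad G=F/R .$$

**Theorem 3.1.** *For a cycle-free system the following hold.*

1. *No positive word represents $1$ in $G$. In particular, each $G_v$ embeds in $G$.*
2. *(Cohen–Lyndon property.) There are transversals $T_j$ for $R$ in $F$ such that the elements $fr_jf^{-1}$, for $j\in J$ and $f\in T_j$, form a free basis of $R$.*

We construct the regular $G$-set by sewing on one relation at a time. The construction is in the spirit of Stephen's procedure [St] and the directed 2-trees of Guba and Sapir [GS]. The main point is that two points never have to be identified.

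### 3.1. Patches

Consider a non-empty countable set $Z$ of *points* with the following structure. For each $v\in V$, the set $Z$ is partitioned into *$v$-blocks*. Each $v$-block $C$ has a *coordinate* $\kappa\colon C\to G_v$, which is an injection with order-convex image, given up to left translation. Thus each block is totally ordered. Blocks of different types are regarded as different.

For $a\in G_v$ we write $z\cdot a=z'$ if $z,z'$ lie in the same $v$-block and $\kappa(z')=\kappa(z)a$. A word $w$ is *readable from $z$* if its letters can be applied in succession. The result is denoted $z\cdot w$.

Write $z\prec z'$ if $z'=z\cdot w$ for some positive word $w$. We call $Z$ a *patch* if $z\prec z$ never holds. Then $\prec$ is a strict partial order.

Let $B(Z)$ be the bipartite graph whose vertices are the points and the blocks, with an edge $(z,v)$ from each point $z$ to its $v$-block. Reading a letter $a$ of type $v$ from $z$ traces the path $(z,v)(z\cdot a,v)^{-1}$. Thus readable words trace paths in $B(Z)$.

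A *cell* is a pair $(s,j)\in Z\times J$ such that $s\cdot p_j$ and $s\cdot q_j$ are defined and equal. Its *index* is $j$, its *source* is $s$, and its *sink* is $s\cdot p_j$. Its *boundary* is the loop traced by $r_j$ from $s$.

A set of cells is a *basis* if $B(Z)$ is connected and their boundaries, joined to a base point by chosen paths, form a free basis of $\pi_1B(Z)$. A patch is *admissible* if

* $(s,j)$ is a cell whenever at least one of $p_j,q_j$ is readable from $s$, and
* the set of all cells is a basis.

A single point is an admissible patch.

A patch $Z'\supseteq Z$ *extends* $Z$ if each block of $Z$ lies in a block of $Z'$ of the same type, with compatible coordinates. An extension induces a map $B(Z)\to B(Z')$. When we enlarge a basis, we keep the connecting paths already chosen.

The union of a sequence of extensions is a patch. Its graph is the direct limit of the graphs, and the same holds for their fundamental groups. Hence an increasing union of bases is a basis.

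### 3.2. The exit graph

Let $Z$ be admissible. Suppose a positive word $w=a_1\cdots a_m$ is not readable from $s$. Let $i$ be least such that $a_1\cdots a_i$ is not readable, let $u=s\cdot a_1\cdots a_{i-1}$, and let $v$ be the type of $a_i$. The $v$-block of $u$ is the *exit* of $w$ from $s$.

If $(s,j)$ is not a cell, then neither $p_j$ nor $q_j$ is readable from $s$. The *exit graph* $\Xi(Z)$ has the blocks of $Z$ as vertices. It has one edge for each such pair $(s,j)$, joining the exits of $p_j$ and $q_j$ from $s$.

**Lemma 3.2.** *The graph $\Xi(Z)$ is a forest.*

*Proof.* For a positive word $w$, define a 1-chain $[s,w]$ in $B(Z)$ as follows. If $w$ is readable from $s$, take the path it traces. Otherwise, in the notation above, take the path traced by $a_1\cdots a_{i-1}$ followed by the edge $(u,v)$. This path ends at the exit. Put
$$\tau(s,j)=[s,p_j]-[s,q_j]\qquad\text{for all }(s,j)\in Z\times J.$$

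We claim that these chains are linearly independent. Every edge $(z,v)$ occurring in $\tau(s,j)$ has $z\succeq s$. The part of $\tau(s,j)$ supported on edges at $s$ is $(s,v)-(s,v')$, where $v,v'$ are the ends of $j$ in $L^+$.

Given a non-trivial linear relation, choose $s$ to be $\prec$-minimal among the first entries of the pairs with non-zero coefficient. Only terms $\tau(s,j)$ with this $s$ contribute to the edges at $s$. Their coefficients therefore give a non-zero 1-cycle in the forest $L^+$. This is impossible, which proves the claim.

Now suppose $\Xi(Z)$ contains a cycle. The signed sum of the chains $\tau(s,j)$ over its edges is a 1-cycle in $B(Z)$. Since the cells form a basis, this sum is a linear combination of the chains $\tau(c)$ of cells $c$. The edges of $\Xi(Z)$ are not cells, so this contradicts the claim. ∎

### 3.3. Extending a patch

Suppose $a\in G_v$ is positive and $u\cdot a$ is undefined. Normalize the coordinate on the $v$-block $C$ of $u$ by $\kappa(u)=1$. By convexity, every element of $\kappa(C)$ is less than $a$.

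To *prolong at $u$ by $a$* means to add to $C$ one point for each element of $[1,a]\smallsetminus\kappa(C)$, where $[1,a]$ is the order interval in $G_v$. For all other types, the added points form singleton blocks. They lie above the previous points of $C$, and the largest is $u\cdot a$. Prolonging a patch gives a patch, and changes its graph only by attaching trees.

**Lemma 3.3.** *Let $Z$ be admissible, $z\in Z$ and $a\in G_v$. Then $Z$ has an admissible extension in which $z\cdot a$ is defined, and whose basis extends that of $Z$.*

*Proof.* Assume $z\cdot a$ is undefined. Reversing all the orders and replacing $(p_j,q_j)$ by $(p_j^{-1},q_j^{-1})$ interchanges $L^+$ and $L^-$ and preserves admissibility. So we may assume $a>1$.

We construct a sequence of pairs $(W,\mathcal C)$, where $W$ extends $Z$ and $\mathcal C$ is a set of cells of $W$ containing all cells of $Z$. Points of $Z$ are called *old*, and all other points *new*. A block of $Z$ has *grown* if it is properly contained in a block of $W$ of the same type.

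For $y\in W$, let $U(y)$ be the set of types $v$ such that $y$ is not the largest point of its $v$-block. Let $D(y)$ be the set of types for which $y$ is not the smallest point. We maintain four conditions.

* **(a)** $W$ is a patch and $\mathcal C$ is a basis.
* **(b)** If a block of $W$ meets $Z$, the intersection is a single block of $Z$ and is an initial segment of the block of $W$.
* **(c)** Any two grown blocks are joined in $\Xi(Z)$ by a path whose edges belong to $\mathcal C$.
* **(d)** Let $y$ be new. Any two elements of $U(y)$ are joined in $L^+$ by a path whose edges are indices of cells in $\mathcal C$ with source $y$. Any two elements of $D(y)$ are joined in $L^-$ by a path whose edges are indices of cells in $\mathcal C$ with sink $y$.

By (b), a positive word read in $W$ and ending at an old point starts at an old point and is readable in $Z$.

To begin, prolong at $z$ by $a$ and let $\mathcal C$ be the set of cells of $Z$. Exactly one block has grown, and $|U(y)|,|D(y)|\le1$ for every new point $y$. Thus (a)–(d) hold.

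Call $(s,j)\notin\mathcal C$ *pending* if one of $p_j,q_j$ is readable from $s$ in $W$. We show how to add a pending pair to $\mathcal C$. Let $p$ be a readable one of the two words. Let $q=b_1\cdots b_m$ be the other, with $b_k$ of type $v_k$, and put $t=s\cdot p$. The point $t$ is new, since otherwise $(s,j)$ would be a cell of $Z$.

*Step 1: $t$ is the smallest point of its $v_m$-block $C'$.*

The type of the last letter of $p$ lies in $D(t)$. If $v_m\in D(t)$ too, then both ends of the edge $j$ of $L^-$ lie in $D(t)$. Since $L^-$ is a forest, (d) gives a cell in $\mathcal C$ with index $j$ and sink $t$. Reading $p$ backwards shows that its source is $s$. This contradicts $(s,j)\notin\mathcal C$.

*Step 2: the place where $q$ leaves $W$.*

If $s$ is new, the same argument with $L^+$ shows that $s$ is the largest point of its $v_1$-block. Call this block $C$, and put $i=1$ and $u=s$.

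If $s$ is old, then $(s,j)$ is an edge of $\Xi(Z)$. The exit of $p$ has grown, because $p$ is readable in $W$. If the exit of $q$ had also grown, (c) would join the ends of the edge $(s,j)$ by a path, possibly of length zero, avoiding that edge. This contradicts Lemma 3.2. So the exit $C$ of $q$ is still a block of $W$. Let $i$ and $u$ be as in the definition of this exit.

In both cases $u=s\cdot b_1\cdots b_{i-1}$ lies in the $v_i$-block $C$ of $W$, and $u\cdot b_i$ is undefined. Moreover,
$$\text{there are no }y'\in C'\text{ and }y\in C\text{ with }y'\preceq y.\tag{$*$}$$
Indeed, if $s$ is new, then $y\preceq s\prec t\preceq y'$. If $s$ is old, then $y$ is old and $y'\succeq t$ is new. In particular, $C$ and $C'$ are disjoint.

*Step 3: sewing on the rest of $q$.*

Starting at $u$, prolong successively by $b_i,\dots,b_{m-1}$, arriving at a point $u'$. Let $C''$ be the $v_m$-block of $u'$. If $i=m$, then $u'=u$ and $C''=C$. Otherwise $C''=\{u'\}$, because $q$ is alternating.

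Normalize the coordinates on $C''$ and $C'$ by $\kappa(u')=1$ and $\kappa(t)=b_m$. Then $\kappa(C'')$ lies strictly below $b_m$, and $b_m$ is the least element of $\kappa(C')$. Merge $C''$ and $C'$ into one block with coordinate set
$$\kappa(C'')\cup[1,b_m]\cup\kappa(C'),$$
which is convex. For each missing coordinate add a point, forming singleton blocks of the other types.

Call the result $W'$. In it $s\cdot q=t$, so $(s,j)$ is a cell. Put $\mathcal C'=\mathcal C\cup\{(s,j)\}$.

*Step 4: $(W',\mathcal C')$ satisfies (a)–(d).*

The added points are linearly ordered by their position along $q$. A step along a positive letter that was not available in $W$ has one of four forms:

* from $C$ to an added point;
* from an added point to a later added point;
* from an added point to $C'$;
* from $C$ to $C'$.

A closed positive path using such steps would therefore contain a positive or empty path in $W$ from $C'$ to $C$. This contradicts $(*)$, so $W'$ is a patch.

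The graph $B(W')$ arises from $B(W)$ by attaching trees and identifying the two distinct vertices $C''$ and $C'$. Up to its starting point, the boundary of $(s,j)$ is the image of a path joining these two vertices. Hence
$$\pi_1B(W')=\pi_1B(W)*\mathbb Z,$$
where the second factor is generated by that boundary, suitably joined to the base point. This proves (a).

Condition (b) persists, because $C'$ and the added points are new, and whatever is adjoined to $C$ lies above it.

If $s$ is new, no further block of $Z$ becomes grown. If $s$ is old, only $C$ does, and the edge $(s,j)$ joins it to the exit of $p$. This proves (c).

Every added point $y$ has $|U(y)|,|D(y)|\le1$. At the new points already in $W$, the only changes are that $v_m$ enters $D(t)$ and, if $s$ is new, $v_1$ enters $U(s)$. In each case the edge $j$ supplies the required connection. This proves (d).

*Step 5: passing to the limit.*

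At each stage there are countably many pending pairs, and a pair stays pending until it is added. We may therefore schedule the steps so that every pair that is ever pending is eventually added.

Let $Z'$ be the union of the resulting finite or infinite sequence. If $p_j$ or $q_j$ is readable from $s$ in $Z'$, it is readable at a finite stage. So $(s,j)$ belongs to the union of the bases. Hence $Z'$ is admissible. ∎

### 3.4. Proof of Theorem 3.1

Start with a single point $o$. Apply Lemma 3.3 repeatedly, scheduling the applications so that every pair $(z,a)$ that appears is eventually treated. The union $\Omega$ is an admissible patch in which every $z\cdot a$ is defined.

Thus $F$ acts on $\Omega$ on the right, and each $G_v$ acts freely. The action is transitive because $B(\Omega)$ is connected. Every pair $(s,j)$ is a cell, so $R$ acts trivially.

Reduced edge loops at $o$ in $B(\Omega)$ correspond exactly to free product normal forms of elements fixing $o$. This identifies $\pi_1(B(\Omega),o)$ with the stabilizer of $o$. By admissibility, the stabilizer has a free basis
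$$\{f_{s,j}\,r_j\,f_{s,j}^{-1}: s\in\Omega,\ j\in J\},\qquad\text{where } o\cdot f_{s,j}=s.$$
The stabilizer is therefore contained in $R$, and so equals $R$. Consequently $T_j=\{f_{s,j}:s\in\Omega\}$ is a transversal for $R$. This proves (2).

No positive word fixes $o$, since $\Omega$ is a patch. Every non-trivial element of $G_v$ is positive or has positive inverse. This proves (1). ∎

## 4. A combination theorem

**Theorem 4.1.** *Let $X_v$, $v\in V$, be finitely many good complexes, and choose a left-invariant order on each $G_v=\pi_1X_v$. Let $(p_j,q_j)_{j\in J}$ be a cycle-free system. Represent each occurrence of a letter of type $v$ by a reduced edge loop in $X_v$. Form $X$ from $\bigvee_vX_v$ by attaching a 2-cell $d_j$ along $p_jq_j^{-1}$ for each $j$. Then $X$ is good, and each $X_v\to X$ is $\pi_1$-injective.*

We have $\pi_1X=G$, so injectivity is Theorem 3.1(1).

Call the $d_j$, and cells mapping to them, *outer* cells. Each has two directed sides, reading $p_j$ and $q_j$. A corner at which two letters meet is a *junction*. The junction between the two first letters is the *source corner*, and the junction between the two last letters is the *sink corner*.

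Every junction joins letters of different types. Every other corner of $X$ joins two edges of the same $X_v$.

### 4.1. Vertex asphericity

We adapt the source argument of Gersten [Ge] used in [HR19], replacing the height function by a partial order.

Let $\Sigma\to X$ be a spherical diagram. If it has no outer face, then adjacent faces map to the same $X_v$. So the whole diagram maps to one $X_v$, which is VA.

Otherwise, lift the diagram to the universal cover of $X$. This labels the vertices of $\Sigma$ by elements of $G$. Write $g\prec h$ if $g^{-1}h$ is represented by a positive word. By Theorem 3.1(1), this is a strict partial order.

Among the vertices of $\Sigma$ carrying a junction, choose $y$ with minimal label. Every junction at $y$ is a source corner, since otherwise the source corner of the same face would lie at a vertex with smaller label.

Go around the link of $y$, recording for each edge which $X_v$ it maps to. The type changes exactly at the junctions, and a source corner of $d_j$ corresponds to crossing the edge $j$ of $L^+$. We obtain a non-empty closed edge path in the forest $L^+$. It must cross some edge $j$ in both directions. Hence the link of $y$ traverses the source corner of $d_j$ in both directions, and $X$ is VA.

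### 4.2. Non-positive immersions

The following count is in the tradition of [W04], [HW] and [HS].

Let $Y\to X$ be an immersion with $Y$ finite and connected. Let $Y_v$ be the preimage of $X_v$. It contains all vertices of $Y$.

We build a complex $Y^*$. Take disjoint copies of the $Y_v$, and one *central vertex* $y$ for each vertex $y$ of $Y$. Join the central vertex $y$ to its copy in $Y_v$ by an edge $(y,v)$, called a *stem*. Then reattach the outer cells as follows. A letter of type $v$ running from $y$ to $y'$ now runs along the stem $(y,v)$, through its path in $Y_v$, and back along the stem $(y',v)$.

Contracting the star of each central vertex gives a homotopy equivalence $Y^*\to Y$. So it suffices to prove the following.

**Claim.** *Every connected subcomplex $W$ of $Y^*$ is contractible or has $\chi(W)\le0$.*

We use induction on the number of cells. If $W$ has no stem, then it is a central vertex or it immerses in some $X_v$, and the claim holds.

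If some stem is traversed exactly once by the 2-cells of $W$, collapse it together with its 2-cell and apply induction.

If some stem of $W$ is not traversed at all, delete its interior. If one component $W_1$ remains, then $\chi(W)=\chi(W_1)-1\le0$. If two components $W_1,W_2$ remain, then $\chi(W)=\chi(W_1)+\chi(W_2)-1$. This is at most $0$ unless both are contractible, in which case $W$ is contractible.

So assume that $W$ has a stem and that each of its stems is traversed at least twice. Call a stem $(y,v)$ *rising* if a letter of type $v$ on a directed side of an outer cell of $W$ starts at $y$. Let $n_y$ be the number of rising stems at the central vertex $y\in W$.

The link of $y$ in $W$ has the stems at $y$ as vertices and the junctions at $y$ as edges. It is non-empty and all its valences are at least two, so it contains a cycle. Since $Y\to X$ is an immersion, the sink corners at $y$ form a graph that embeds in the forest $L^-$. Hence some junction at $y$ is not a sink corner. A letter starts at that junction, so $n_y\ge1$.

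Likewise, the source corners at $y$ form a graph that embeds in $L^+$, and their ends are rising stems. So there are at most $n_y-1$ of them. Each outer cell has one source corner, and therefore
$$\#\{\text{outer cells of }W\}\le\sum_y(n_y-1).\tag{1}$$

Now consider the components $C$ of the complexes $W\cap Y_v$. Each is contractible or has $\chi(C)\le0$. Let $k$ be the number of contractible ones, so that $\sum_C\chi(C)\le k$.

If $C\subseteq Y_v$ is contractible, there is a function $h$ from its vertices to $G_v$ such that $h(x')=h(x)g$ whenever a path in $C$ from $x$ to $x'$ represents $g$. At least one stem of $W$ ends in $C$. Choose one whose endpoint has the largest value of $h$.

This stem is not rising: a positive letter starting there would end at a stem whose endpoint in $C$ has a larger value of $h$. Thus
$$\#\{\text{stems of }W\}\ge k+\sum_yn_y.\tag{2}$$

Combining (1) and (2) gives
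$$\chi(W)=\sum_y1-\#\{\text{stems}\}+\#\{\text{outer cells}\}+\sum_C\chi(C)\le0 .$$
This proves the claim. So $X$ has NPI, and $G$ is locally indicable by (Q1).

### 4.3. Coherence

The use of the Cohen–Lyndon property to pass from $\mathrm{FP}_2$ to finite presentability is due to Jaikin-Zapirain, Linton and Sánchez-Peralta [JLS]. We give the argument in the form we need.

The group $F$ is coherent. Indeed, by the Kurosh theorem, a finitely generated subgroup of $F$ is a free product of a finitely generated free group and finitely many finitely generated subgroups of conjugates of the $G_v$.

Let $H\le G$ be finitely generated. Write $H=\Phi/N$ with $\Phi$ free of finite rank. By (Q3) and §4.2, the relation module $N/[N,N]$ is finitely generated. Choose $w_1,\dots,w_n\in N$ representing generators, and put $H_0=\Phi/\langle\!\langle w_1,\dots,w_n\rangle\!\rangle$. The kernel of $H_0\to H$ is perfect.

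Lift $\Phi\to H\le F/R$ to a homomorphism $\varphi\colon\Phi\to F$. Each $\varphi(w_i)$ lies in $R$. So there is a finite set $S$ of $F$-conjugates of the $r_j$ such that all $\varphi(w_i)$ lie in $\langle S\rangle$. Put
$$A=\langle\varphi(\Phi),S\rangle\le F,\qquad H_1=A/\langle\!\langle S\rangle\!\rangle_A .$$
The group $A$ is finitely presented, and hence so is $H_1$. The map $H_0\to H$ factors through surjections $H_0\to H_1\to H$. Therefore
$$\ker(H_1\to H)=M/\langle\!\langle S\rangle\!\rangle_A,\qquad\text{where }M=A\cap R,$$
is perfect. We show that it is also free.

By Theorem 3.1(2), $R$ is a free product of infinite cyclic groups whose $R$-conjugates are exactly the $F$-conjugates of the $\langle r_j\rangle$. The Kurosh theorem gives
$$M=M_0*\big(\ast_\mu M_\mu\big).$$
Here $M_0$ is free, and the $M_\mu$ are infinite cyclic groups representing the $M$-conjugacy classes of the non-trivial intersections of $M$ with those conjugates.

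Each $A$-conjugate of an element of $S$ lies in $M$ and generates one of these intersections. It is therefore $M$-conjugate to a generator of some $M_\mu$. So passing to $M/\langle\!\langle S\rangle\!\rangle_A$ kills some of the free factors $M_\mu$, and the quotient is free.

A perfect free group is trivial. Hence $H\cong H_1$ is finitely presented. This completes the proof of Theorem 4.1. ∎

A *cycle-free Adian presentation* is a cycle-free system in which every $G_v$ is infinite cyclic. Such presentations were known to be DR [Ge] and to have NPI [W04]. A circle is good, so Theorems 3.1 and 4.1 give the following.

**Corollary 4.2.** *A finite cycle-free Adian presentation has the Cohen–Lyndon property and defines a coherent group.*

## 5. Injective labeled graphs

**Theorem 5.1.** *Let $\Gamma$ be a sparse injective LOG, not necessarily compressed. For each vertex $v$ let $X_v$ be a good complex. For each edge $e$ let $a_e,b_e,c_e$ be homotopically non-trivial edge loops in $X_{s(e)},X_{t(e)},X_{\lambda(e)}$ respectively, such that $a_ec_eb_e^{-1}c_e^{-1}$ is cyclically reduced. Form $X$ from $\bigvee_vX_v$ by attaching 2-cells along these words. Then $X$ is good, and each $X_v\to X$ is $\pi_1$-injective.*

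Case 3 below is a version, with coefficients, of the reorientation argument of Huck and Rosebrock [HuR]. For the use of Edmonds' theorem in this setting see [HR22].

*Proof.* We use induction on $|V|$. If $|V|=1$, sparsity gives $E=\emptyset$ and there is nothing to prove.

By (Q2), each $G_v=\pi_1X_v$ has a left-invariant order. By reversing the order if necessary, we can give any one non-trivial element of $G_v$ either sign. Call $S\subseteq V$ *tight* if $|E(S)|=|S|-1$.

**Case 1: there is a tight set $S$ with $2\le|S|<|V|$.**

Let $X_S\subseteq X$ consist of the $X_v$ with $v\in S$ and the 2-cells indexed by $E(S)$. By induction, $X_S$ is good, and $G_v$ embeds in $\pi_1X_S$ for $v\in S$.

Form a LOG $\bar\Gamma$ by deleting $E(S)$ and identifying $S$ to one vertex $\sigma$. All but one of the vertices in $S$ label edges of $E(S)$. So $\sigma$ labels at most one edge, and $\bar\Gamma$ is injective.

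The graph $\bar\Gamma$ is also sparse. For vertex sets not containing $\sigma$, nothing changes. If $\bar T$ contains $\sigma$ and has preimage $T\subseteq V$, then
$$|E(\bar T)|=|E(T)|-(|S|-1)<|T|-|S|+1=|\bar T|.$$

Place $X_S$ at $\sigma$. The loops belonging to the remaining edges are still non-trivial, and the resulting complex is $X$. Induction applied to $\bar\Gamma$ finishes this case.

In the remaining cases we assume that there is no such $S$.

**Case 2: some edge $e$ has $\lambda(e)\in\{s(e),t(e)\}$.**

By sparsity, $s(e)\ne t(e)$ and the set $\{s(e),t(e)\}$ is tight. Hence it equals $V$, and $E=\{e\}$. Dropping subscripts, put
$$(p,q)=\begin{cases}(c^{-1}ac,\ b)&\text{if }\lambda(e)=s(e),\\ (a,\ cbc^{-1})&\text{if }\lambda(e)=t(e).\end{cases}$$
Then $p$ and $q$ are single letters of different types, and $pq^{-1}$ is a cyclic permutation of the attaching word. Choose orders making both letters positive. Each of $L^\pm$ is a single edge, so Theorem 4.1 applies.

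**Case 3: $\Gamma$ is compressed.**

Form a directed multigraph on $V$ with two arcs, $s(e)\to\lambda(e)$ and $t(e)\to\lambda(e)$, for each $e\in E$. Since $|E|<|V|$, some vertices are not labels. Identify all these vertices to a single vertex $\rho$.

Let $S$ be a non-empty set of labels. If $|S|=1$, two arcs enter $S$, because $\Gamma$ is compressed. If $|S|\ge2$, then $S$ is a proper subset of $V$ and is not tight, so $|E(S)|\le|S|-2$. Exactly $|S|$ edges have their label in $S$. At least two of them therefore have an endpoint outside $S$, and again at least two arcs enter $S$.

By (Q4), there are arc-disjoint spanning trees $T^+$ and $T^-$ directed away from $\rho$. Undoing the identification turns them into forests on $V$. Exactly two arcs end at each label $\lambda(e)$, so one lies in $T^+$ and the other in $T^-$.

Order $G_{\lambda(e)}$ so that $c_e>1$ if the arc $s(e)\to\lambda(e)$ lies in $T^+$, and $c_e<1$ otherwise. These requirements do not conflict, because $\lambda$ is injective. Order the remaining groups arbitrarily.

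If $c_e<1$, reverse the edge $e$ and replace $(a_e,b_e,c_e)$ by $(b_e,a_e,c_e^{-1})$. This changes the attaching word only by inversion and cyclic permutation. So we may assume, for every $e$, that $c_e>1$, that the arc from $s(e)$ lies in $T^+$, and that the arc from $t(e)$ lies in $T^-$.

Dropping subscripts, define $(p_e,q_e)$ by the following table.

| signs | $p_e$ | $q_e$ |
|---|---|---|
| $a>1,\ b>1$ | $a\,c$ | $c\,b$ |
| $a>1,\ b<1$ | $a\,c\,b^{-1}$ | $c$ |
| $a<1,\ b>1$ | $c$ | $a^{-1}\,c\,b$ |
| $a<1,\ b<1$ | $c\,b^{-1}$ | $a^{-1}\,c$ |

In each row both words are positive and alternating, and $p_eq_e^{-1}$ is a cyclic permutation of $acb^{-1}c^{-1}$. The two first letters have types $s(e)$ and $\lambda(e)$. The two last letters have types $t(e)$ and $\lambda(e)$.

Thus $L^+=T^+$ and $L^-=T^-$ as undirected graphs. The system is cycle-free, and Theorem 4.1 applies. ∎

**Proof of Theorem B.** Apply Theorem 5.1 with every $X_v$ a circle and with
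$$a_e=s(e)^{m_e},\qquad b_e=t(e)^{n_e},\qquad c_e=\lambda(e)^{k_e}.$$
The attaching words are cyclically reduced because $\Gamma$ is compressed.

Conversely, suppose $|E(S)|\ge|S|$ for some non-empty $S$. The subcomplex of $K(\Gamma)$ with edges $S$ and 2-cells $E(S)$ has Euler characteristic at least $1$. Its fundamental group maps onto $\mathbb Z$, by sending every generator to $1$. So $K(\Gamma)$ does not have NPI. ∎

**Proof of Theorem A.** A LOT is sparse, so the first statement follows from Theorem B.

If an edge of an injective LOT is labeled by one of its endpoints, its relation says that its two endpoints are equal. Contracting the edge gives a smaller injective LOT with the same group. Repeating this reduces the second statement to the first. ∎

**Corollary 5.2.** *Let $\Gamma$ be a compressed LOT whose vertices are partitioned into sub-LOTs $\Gamma_1,\dots,\Gamma_n$, single vertices being allowed. Suppose each $K(\Gamma_i)$ is good, and for each $i$ at most one edge outside $\Gamma_i$ has its label in $\Gamma_i$. Then $K(\Gamma)$ is good.*

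*Proof.* Contracting the $\Gamma_i$ gives an injective LOT. Every generator of a LOT group is non-trivial, as the map onto $\mathbb Z$ shows. Apply Theorem 5.1 with the complexes $K(\Gamma_i)$ at the vertices. ∎

The outside edge may repeat a label already used in $\Gamma_i$, and the corollary can be iterated. So it applies to LOTs in which a label occurs arbitrarily often.

## 6. A reduced injective LOT that is not DR

Let $\Gamma_0$ be the LOT on the vertices $x,y,z,u,d,w$ with the following edges.

| name | edge | label | relation |
|---|---|---|---|
| $\alpha$ | $x\to z$ | $y$ | $xy=yz$ |
| $\beta$ | $y\to x$ | $z$ | $yz=zx$ |
| $\gamma$ | $z\to u$ | $x$ | $zx=xu$ |
| $\delta$ | $y\to d$ | $u$ | $yu=ud$ |
| $\varepsilon$ | $w\to y$ | $d$ | $wd=dy$ |

Let $\Gamma$ be the union of $\Gamma_0$ and a second copy $\Gamma_0'$, with $w$ and $w'$ identified. It is a compressed injective LOT with 11 vertices. Its vertices of valence one are $u,d,u',d'$, and all four are labels. So $\Gamma$ is reduced.

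**Proof of Theorem C.** We construct a spherical diagram over $K(\Gamma)$ with no folding edge.

View each relation as a square bounded by two directed paths of length two from a source to a sink. The two edges at the source are its *first* edges, and the two at the sink are its *last* edges. All gluings respect labels and directions.

To *zip* two adjacent boundary edges with the same label, both directed into or both directed out of their common vertex, is to identify them. We only zip discs with at least four boundary edges, so the result is always a disc.

*The disc $P$.* Glue $\alpha$ to $\beta$ along $yz$, and $\beta$ to $\gamma$ along $zx$. Zip the first edges labeled $x$ of $\alpha$ and $\gamma$. The result is a disc $P$ bounded by two parallel edges: a $y$-edge on $\alpha$ and a $u$-edge on $\gamma$.

*The disc $Q$.* Glue the $y$-edge of a copy of $P$ to the first edge $y$ of a square $\delta$. Zip the $u$-edge of $P$ with the first edge $u$ of $\delta$. The result is a disc $Q$ bounded by two parallel edges, namely the last edges $u$ and $d$ of $\delta$.

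*The disc $T$.* Glue new squares $\delta$ and $\varepsilon$ along their last edges $d$. Glue the $u$-edge of a copy of $P$ to the last edge $u$ of $\delta$, and zip its $y$-edge with the last edge $y$ of $\varepsilon$. The boundary now consists of the four first edges of $\delta$ and $\varepsilon$, and reads $d\,y^{-1}u\,w^{-1}$.

Glue a copy of $Q$ along this $d$-edge, and another copy of $P$ along this $y$-edge. We obtain a disc $T$ with 12 faces and boundary
$$u_1\,u_2^{-1}\,u_3\,w^{-1},$$
where each $u_i$ is labeled $u$. The boundary edges lie as follows:

* $u_1$ is the last edge $u$ of a $\delta$-face;
* $u_2$ lies on a $\gamma$-face;
* $u_3$ is the first edge $u$ of a $\delta$-face;
* $w$ lies on the $\varepsilon$-face.

Every interior edge of $T$ separates faces belonging to different relations, so it is not a folding edge.

*The sphere.* Take two copies of $T$. In the first, zip $u_1$ with $u_2$, leaving the boundary edges $u_3$ and $w$. In the second, zip $u_2$ with $u_3$, leaving $u_1$ and $w$. Each zipped edge separates a $\gamma$-face from a $\delta$-face.

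Glue the remaining edge $u_3$ of the first copy to the remaining edge $u_1$ of the second. The resulting edge separates two $\delta$-faces. It is the first edge $u$ of one and the last edge $u$ of the other. These are different sides of the 2-cell $\delta$, so it is not a folding edge.

We now have a disc over $K(\Gamma_0)$ with no folding edge, bounded by two parallel $w$-edges. Glue it along its boundary to the corresponding disc over $K(\Gamma_0')$. Each of the two $w$-edges then separates an $\varepsilon$-face from an $\varepsilon'$-face.

The result is a spherical diagram over $K(\Gamma)$ with 48 faces and no folding edge. Hence $K(\Gamma)$ is not DR. ∎
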